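\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}
\title{Winding numbers, sky catastrophes and the Hopf vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fuller index, sky catastrophe, Seifert conjecture}

\begin{abstract}
We give a short proof of Savelyev's theorem that a homotopy of non-singular
vector fields which starts at the Hopf field, and has no sky catastrophe, ends
at a field with a periodic orbit. We also prove his general version of this
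theorem, and the invariance of his extended Fuller index. No result of Fuller's
theory is assumed. What is needed from it is obtained by counting the zeros of a
complex function on a surface.
\end{abstract}
\maketitle

\section{Introduction}
Seifert \cite{Seifert} proved that a vector field on $S^3$ which is $C^0$ close
to the Hopf field has a periodic orbit, and asked whether every non-singular
field has one. Counterexamples were found by Schweitzer \cite{Schweitzer} in
class $C^1$ and by K.~Kuperberg \cite{Kuperberg} in class $C^\infty$. Fuller
\cite{Fuller} explained Seifert's theorem by means of an index for periodic
orbits, which is preserved by deformations as long as the orbits being followed
have bounded period. Savelyev \cite{Sav} showed that a deformation of the Hopf
field, however large, can lose all of its orbits only through a failure of such
bounds.

To state this, let $M$ be a closed manifold. All vector fields below are smooth
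and nowhere zero, and all homotopies are smooth and pass through such fields. For
a homotopy $\{X_t\}$ with flows $\phi^t$, put $W=M\times(0,\infty)\times[0,1]$
and
\[
 S=S(\{X_t\})=\{(x,p,t)\in W \mid \phi^t_p(x)=x\}.
\]
The set $S(X)\subset M\times(0,\infty)$ is defined in the same way for a single
field. A finite cover by flow boxes bounds all periods away from $0$. So a closed
subset of $S$ is compact exactly when $p$ is bounded above on it.

\begin{definition}[\cite{Sav}]
The homotopy $\{X_t\}$ has \textbf{no sky catastrophe} if each point of $S$ with
$t=0$ lies in a compact open subset of $S$.
\end{definition}

\begin{theorem}[Savelyev]\label{thm:Hopf}
Let $\{X_t\}$ be a homotopy on $S^{2k+1}\subset\mathbb C^{k+1}$ starting at the
Hopf field $H(z)=\ii z$. If it has no sky catastrophe, then $X_1$ has a periodic
orbit.
\end{theorem}

Our proof uses the hypothesis at only one point of $S$. The versions of the
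theorem for other manifolds and other initial fields are stated and proved in
Section~\ref{sec:general}.

The proof in \cite{Sav}, which is the only one we know of, builds a system of
perturbations of $H$ by Morse--Bott theory for contact forms, and determines
signs by the Conley--Zehnder index. It then passes to a cyclic configuration
space of $M$, where it localizes forms dual to the diagonal and quotes Fuller's
computation of their Poincar\'e duals. We use none of this.
Theorem~\ref{thm:Hopf} follows from one explicit deformation of $H$, together
with the invariance of the ordinary Fuller index on a single compact open set
(Proposition~\ref{prop:invariance}). In particular it needs no extended index.

The substance then lies in that invariance, so we prove it in full, in
Section~\ref{sec:proof}. For a large prime $q$, we perturb the time $p/q$ map of
the flow so that its points of period $q$ form a surface. A fixed multiple of the
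change in the index is a winding number along the boundary of this surface. It
therefore counts the zeros of a function, and these come in groups of $q$. The
only tools are transversality and the Brouwer degree.

Proposition~\ref{prop:invariance} is due to Fuller, and so is the idea of proving
it modulo large primes by means of a cyclic symmetry. Other approaches use
generic bifurcations \cite{CMP}, equivariant degree and homotopy theory
\cite{IMV,Crabb}, or topological methods for semiflows \cite{Fenske}. In recent
work such as \cite{Sav2} it is quoted as the basic invariance of the index.
Perturbing a map and grouping its periodic points into free orbits is the
familiar idea behind the congruences for fixed point indices of iterates, due to
Zabre\u{\i}ko--Krasnosel'ski\u{\i}, Steinlein and Dold, see \cite{Dold}. We apply
it with two parameters. From \cite{Sav} we take the idea of attaching a
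perturbation to the start of the homotopy, and the observation that the extra
orbits so collected do no harm when their signs agree.

\section{Fuller index and perturbation systems}
An \emph{orbit} of a field $X$ with flow $\phi$ is a circle
$o=\{(\phi_s(x),p)\mid s\in\mathbb R\}$ in $S(X)$, oriented by the flow. Its
\emph{period} is $p$, and its \emph{multiplicity} $m(o)$ is $p$ divided by the
least period of $x$. It is \emph{isolated} if it is open in $S(X)$. In that case
$x$ is an isolated fixed point of the return map, with return time near $p$, of a
small transversal through $x$. We write $\ind(o)$ for the index of this fixed
point. The \emph{Fuller index} of a finite union $N$ of isolated orbits is
\[
 i(N)=\sum_{o\subset N}\frac{\ind(o)}{m(o)}.
\]

Call a compact open subset $C$ of $S(\{X_t\})$ a \emph{cobordism}, and call its
slices $C_0\subset S(X_0)$ and $C_1\subset S(X_1)$ at $t=0,1$ its \emph{ends}.
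Since orbits are connected, $C$ is a union of orbits.

\begin{proposition}[Fuller]\label{prop:invariance}
If both ends of a cobordism $C$ are finite, possibly empty, unions of orbits,
then $i(C_0)=i(C_1)$.
\end{proposition}

Cobordisms can be reversed and glued. If one homotopy ends where another begins,
and $C,C'$ are cobordisms for them with $C_1=C'_0$, then $C\cup C'$ is a
cobordism for the concatenation. Indeed it is compact, and its complement is the
union of the two closed complements. To make the concatenation smooth, we first
reparametrize $t$ by a smooth homeomorphism which is flat at $0$ and $1$.

\subsection{The Hopf vector field}
We use the classical device of adding to $H$ a lift of a gradient field on
$\mathbb{CP}^k$.

\begin{lemma}\label{lem:Hopf}
For each finite set $A$ of positive integers there is a cobordism $D$ such that
$D_1=S^{2k+1}\times 2\pi A\subset S(H)$, and $D_0$ is a finite union of orbits
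with $i(D_0)=(k+1)\sum_{m\in A}1/m$.
\end{lemma}

\begin{proof}
Let $R=\operatorname{diag}(0,1,\dots,k)$, and for $\epsilon\in[0,1]$ let
$H_\epsilon$ generate the flow
\[
 \phi_s(z)=e^{\ii s}\,e^{s\epsilon R}z/|e^{s\epsilon R}z|.
\]
Then $H_0=H$, and $H_\epsilon$ has no zeros because
$\langle H_\epsilon,H\rangle=1$. For $\epsilon>0$ a periodic point is an
eigenvector of $R$, so it lies on one of the $k+1$ coordinate circles. Thus for
every $\epsilon$ all periods are multiples of $2\pi$, and the part $D$ of
$S(\{H_{1-t}\})$ where $p\in2\pi A$ is a cobordism.

For each $m\in A$, the end $D_0$ has $k+1$ orbits of multiplicity $m$. On the
transversal $\{z_r\in(0,1]\}$ to the $r$th circle, the return map multiplies the
complex coordinate $z_l/z_r$, $l\ne r$, by $e^{2\pi m(l-r)}$. Its index is the
sign of $\prod_{l\neq r}(1-e^{2\pi m(l-r)})^2$, which is $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
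By hypothesis there is a cobordism $C$ with $C_0\neq\emptyset$. The components of
$S(H)$ are the spheres $S^{2k+1}\times\{2\pi m\}$, so
$C_0=S^{2k+1}\times2\pi A$ with $A$ finite and non-empty. Glue the cobordism $D$
of Lemma~\ref{lem:Hopf} to $C$. If $C_1$ were empty,
Proposition~\ref{prop:invariance} would give $(k+1)\sum_{m\in A}1/m=0$, which is
false.
\end{proof}

\subsection{The extended index}
We recall the notions from \cite{Sav} which enter the general statements. Fix a
free homotopy class $\beta$ of loops in $M$. The points for which the loop
$s\mapsto\phi_{sp}(x)$, $s\in\mathbb R/\mathbb Z$, has class $\beta$ form open
and closed subsets $S(X,\beta)\subset S(X)$ and $S(\{X_t\},\beta)\subset S$. A
homotopy is \emph{partially admissible} if each point of $S(\{X_t\},\beta)$ with
$t=0$ lies in a cobordism. It is \emph{admissible} if the same is also true for
$t=1$.

\begin{definition}\label{def:system}
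Let the components of $S(X,\beta)$ be open. A \textbf{perturbation system} for
$X$ consists of fields $X^a$, $a>0$, and homotopies $\{X^a_t\}$ from $X^a$ to
$X$, with the following properties.
\begin{enumerate}
\item The class $\beta$ orbits of $X^a$ of period at most $a$ are isolated. For
$b>a$ they coincide with the class $\beta$ orbits of $X^b$ of period at most $a$,
with the same indices and multiplicities. We write $\mathcal O$ for the set of
all these orbits, as $a$ varies.
\item Let $y$ be an orbit in $\mathcal O$ or a point of $S(X,\beta)$. Then $y$
lies in the corresponding end of a set $\mathcal C_y$ which is a cobordism in
$S(\{X^b_t\},\beta)$ for all large $b$, and whose end in $S(X,\beta)$ is
connected.
\end{enumerate}
The field $X$ is \textbf{admissible} if it has such a system for which
\[
 i(X,\beta)=\lim_{B}\,i(B)
\]
exists in $[-\infty,\infty]$, where $B$ runs over the finite subsets of
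$\mathcal O$, directed by inclusion.
\end{definition}

The limit exists when $\mathcal O$ is finite, and when all but finitely many
indices have the same sign. So it covers the finite and infinite types of
\cite{Sav}, with the same value of $i(X,\beta)$. In \cite{Sav} both ends of
$\mathcal C_y$ are connected and $M$ is oriented, but we do not need this. For
the Hopf field one can take $X^a_t=H_{1-t}$ for every $a$, and the index is
$+\infty$.

\begin{remark}
In \cite[Definition 2.4]{Sav}, the set $\mathcal C_y$ is given for a particular
$\{X^a_t\}$, and the part $p\le a$ of $S(\{X^a_t\},\beta)$ is required to be
unchanged when $\{X^a_t\}$ is replaced by $\{X^b_t\}$ with $b$ large. It is left
implicit that $\mathcal C_y$ itself survives this replacement, as it does if it
lies in $p<a$. This is used in the proof of \cite[Lemma 3.8]{Sav}, and we have
written it into (2).

It cannot be omitted. On $S^3$, let $X$ be $H$ plus the horizontal lift of the
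gradient of a Morse function on $\mathbb{CP}^1$ which has a saddle. Choose one
critical fibre. Let $\chi\colon S^3\to[0,1]$ be smooth, equal to $0$ near this
fibre and to $1$ on the other critical fibres. Let
$\lambda_a\colon[0,1]\to(0,1]$ be smooth and increasing, with $\lambda_a(t)=t$
for $t\ge1/(a+2)$. The homotopies $X^a_t=(1-\chi+\lambda_a(t)\chi)X$ satisfy all
the other conditions, and $\mathcal O$ consists of the iterates of the chosen
fibre. The index of $X$ would then be $+\infty$ or $-\infty$ according as we
chose an extremum or a saddle.
\end{remark}

\section{General forms of Theorem \ref{thm:Hopf} and their proofs}
\label{sec:general}
The following are Theorems 3.1 and 3.2 of \cite{Sav}.

\begin{theorem}\label{thm:existence}
Let $\{X_t\}$ be a partially admissible homotopy on a closed manifold. If $X_0$
is admissible and $i(X_0,\beta)\ne0$, then $X_1$ has a periodic orbit in class
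$\beta$.
\end{theorem}

\begin{theorem}\label{thm:equal}
Admissible fields $X_0,X_1$ on a closed manifold which are joined by an
admissible homotopy $\{X_t\}$ satisfy $i(X_0,\beta)=i(X_1,\beta)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:equal}}
For $j=0,1$ let $\mathcal O_j$ come from the perturbation system of $X_j$, and
let $A_j\subset\mathcal O_j$ be any finite subset. It suffices to find finite
sets $B_j$ with $A_j\subset B_j\subset\mathcal O_j$ and $i(B_0)=i(B_1)$.

Put $D^j=\bigcup_{y\in A_j}\mathcal C_y$. Its end in $S(X_j,\beta)$ is compact.
Since $\{X_t\}$ is admissible, a finite union of cobordisms gives a cobordism
$C\subset S(\{X_t\},\beta)$ such that $C_j$ contains this end for $j=0,1$. Being
compact and open, $C_j$ is a finite union of components of $S(X_j,\beta)$. Pick a
point $y$ in each of them, and add $\mathcal C_y$ to $D^j$. The end of
$\mathcal C_y$ in $S(X_j,\beta)$ is open, closed and connected, so it is the
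component of $y$. Hence the end of the enlarged $D^j$ is exactly $C_j$.

For large $b$, the set $D^j$ lies in $p<b$ and is a cobordism for the homotopy
from $X^b_j$ to $X_j$. By (1) and compactness, its other end consists of a finite
set of orbits $B_j\subset\mathcal O_j$, and $B_j\supset A_j$. Glue $D^0$, $C$ and
the reverse of $D^1$, and apply Proposition~\ref{prop:invariance}. \qed

\subsection{Proof of Theorem \ref{thm:existence}}
Suppose that $S(X_1,\beta)$ is empty. Then $\{X_t\}$ is admissible. So is $X_1$,
with the constant perturbation system and index $0$. Theorem~\ref{thm:equal} gives
$i(X_0,\beta)=0$, a contradiction. \qed

\section{Proof of Proposition \ref{prop:invariance}}\label{sec:proof}
We use the parametric transversality theorem \cite[Chapter 2, \S3]{GP}. Let $B$
be an open ball, and suppose that a smooth map on $Y\times B$ and its restriction
to $\partial Y\times B$ are transverse to a submanifold of the target. Then for
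almost all $b\in B$ so are its restrictions to $Y\times\{b\}$ and
$\partial Y\times\{b\}$.

Let $L\geq1$ be a common multiple of the multiplicities of the orbits in $C_0$
and $C_1$. Multiplicities are bounded on all of $C$, because $p$ is bounded above
there and least periods are bounded below. Let $q$ be any prime exceeding this
bound. We show that $q$ divides the integer $L\,i(C_0)-L\,i(C_1)$. This integer
does not depend on $q$, so it must then be zero.

Embed $M$ in a Euclidean space, and recall that polynomials of degree less than
$q$ take arbitrary values at any $q$ distinct points. Write $\pi\colon W\to M$
for the projection, and $n=\dim M$.

\subsection{A surface with a free action of $\mathbb Z/q$}
Put
\[
 g(x,p,t)=(\phi^t_{p/q}(x),p,t),
\]
so that $S=\Fix(g^q)$ and $g(C)=C$. A fixed point of $g$ has multiplicity
divisible by $q$, so there is none in $C$. As $q$ is prime, the points
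$\pi z,\pi gz,\dots,\pi g^{q-1}z$ are distinct for each $z\in C$.

Let $V$ be the finite dimensional space of tangential components along $M$ of
polynomial vector fields of degree less than $q$. These are allowed to have
zeros. For $v\in V$ let $\psi_v$ be its time $1$ flow, and put
\[
 h_v(x,p,t)=(\psi_v\phi^t_{p/q}(x),p,t).
\]
If $z\in C$ and $v$ vanishes at $\pi gz,\dots,\pi g^{q-1}z$, then
$\pi h_v^q(z)=\psi_v(\pi z)$, while $v(\pi z)$ is still arbitrary. Hence
$v\mapsto\pi h^q_v(z)$ is a submersion at $v=0$. By compactness it is a
submersion for all small $v$ and all $z$ in a compact neighborhood $K$ of $C$ in
$W$. Since $C$ is open in $S$, we may assume that $K\cap S=C$. By parametric
transversality there are arbitrarily small $v$ such that, with $h=h_v$, the map
$z\mapsto(\pi z,\pi h^qz)$ and its restrictions to $t=0,1$ are transverse to the
diagonal of $M\times M$ on the interior of $K$. Set
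\[
 Z=K\cap\Fix(h^q).
\]
By compactness of $K$, as $v\to0$ both $Z$ and $h(Z)$ enter any given
neighborhood of $C$. So for small $v$ they lie in the interior of $K$, and $h$
has no fixed point on $Z$. Thus $Z$ is a compact surface, bounded by its slices
$Z_0,Z_1$ at $t=0,1$, and $h$ generates a free action of $\mathbb Z/q$ on it.

For $z\in Z$, the map $\Lambda=\Id-d(h^q)$ sends $T_zW$ onto
$T_{\pi z}M\subset T_zW$, with kernel $T_zZ$. Complete a basis $e_1,e_2$ of
$T_zZ$ by vectors $w_1,\dots,w_n$ to a basis of $T_zW$. Call $e_1,e_2$ positive
if
\begin{equation}\label{eq:orientation}
 (w_1,\dots,w_n,e_1,e_2)\quad\text{and}\quad
 (\Lambda w_1,\dots,\Lambda w_n,\partial_p,\partial_t)
\end{equation}
define the same orientation of $T_zW$. This does not depend on the $w$'s. The map
$h$ preserves this orientation of $Z$, since $dh$ commutes with $\Lambda$ and
fixes $\partial_p,\partial_t$ modulo $TM$. Orient the curves $Z_0,Z_1$ by the
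same rule, with $e_2$ and $\partial_t$ left out. Then $\partial Z=Z_0-Z_1$.

\subsection{The index as a winding number}
On each orbit $o\subset C_j$, $j=0,1$, choose a point $(x_o,p_o)$ and put
\[
 f(\phi^j_{sp_o}(x_o),p_o,j)=e^{2\pi\ii Ls}.
\]
This is well defined because $m(o)$ divides $L$, and $f$ winds $L/m(o)$ times
along the circle $o$. Extend $f$ to a smooth function $W\to\mathbb C$. We claim
that, for small $v$,
\begin{equation}\label{eq:winding}
 |f|>\tfrac12 \text{ on } Z_j,\quad\text{and $f$ has winding number }
 L\,i(C_j)\text{ along } Z_j.
\end{equation}

Take flow box coordinates $(y,\tau)$ centered at $x_o$, with
$X_j=\partial_\tau$. Let $U_o$ be a thin tubular neighborhood of $o$ in the slice
$t=j$ of $K$, on which $|f|>1/2$, and with fibre
\[
 F=\{\tau=0,\ |y|\le\delta,\ |p-p_o|\le\delta\}
\]
through $(x_o,p_o)$. We take the $U_o$ disjoint and independent of $v$. For small
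$v$ their interiors cover $Z_j$. It suffices to show that $Z_j$ has intersection
number $\ind(o)$ with $F$, cooriented by $\partial_\tau$. For then $Z_j\cap U_o$
is homologous in $U_o$ to $\ind(o)$ times $o$, so it contributes
$L\ind(o)/m(o)$ to the winding number.

Let $P(y)$ be the return map of $\{\tau=0\}$ and $\rho(y)$ the return time, with
$\rho(0)=p_o$. On $F$ we have, in coordinates,
\[
 x-\phi^j_p(x)=\bigl(y-P(y),\ \rho(y)-p\bigr).
\]
The only zero of this map is $(0,p_o)$, and this remains so as $\rho$ is deformed
linearly to the constant $p_o$. Its degree is therefore $-\ind(o)$. For small $v$
the map $x-\pi h^q(x,p,j)$ has the same degree on $F$, and its zero set is
$Z_j\cap F$. Shifting $F$ slightly in $\tau$, we may assume that this
intersection is transverse. Apply \eqref{eq:orientation} to $Z_j$ with
$w=(\partial_y,\partial_p)$. At a zero of sign $\sigma$, it says that
$(\partial_y,\partial_p,e_1)$ has $\sigma$ times the orientation of
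$(\partial_y,\partial_\tau,\partial_p)$. So $Z_j$ crosses $F$ there with sign
$-\sigma$. The intersection number is thus $\ind(o)$, which proves
\eqref{eq:winding}.

\subsection{Counting zeros}
Let $\zeta=e^{2\pi\ii L/q}$. For a complex polynomial $Q$ of degree less than $q$
on the ambient space of $M$, define $u\colon Z\to\mathbb C$ by
\[
 u=\frac1q\sum_{r=0}^{q-1}\zeta^{-r}\,(f+Q\circ\pi)\circ h^r,
 \qquad\text{so that}\qquad u\circ h=\zeta u.
\]
For each $z\in Z$ the $q$ points $\pi h^rz$ are distinct, so the affine map
$Q\mapsto u(z)$ is onto $\mathbb C$. By parametric transversality, $0$ is a
regular value of $u$ for some arbitrarily small $Q$.

On the ends of $C$ we have $f\circ g=\zeta f$, so for $v=0$ and $Q=0$ the formula
for $u$ gives $f$ there. Hence $|u-f|<1/2$ on $\partial Z$ when $v$ and $Q$ are
small. By \eqref{eq:winding}, $u$ has no zeros on $\partial Z$, and its winding
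number along $\partial Z$ is $L\,i(C_0)-L\,i(C_1)$.

This winding number is the number of zeros of $u$ in $Z$, counted with signs. The
map $h$ permutes these zeros in cycles of length $q$. It preserves their signs,
because both $h$ and multiplication by $\zeta$ preserve orientation. So $q$
divides $L\,i(C_0)-L\,i(C_1)$. \qed

\begin{thebibliography}{99}
\bibitem{CMP} S.-N. Chow and J. Mallet-Paret, \emph{The Fuller index and global
Hopf bifurcation}, J. Differential Equations 29 (1978), 66--85.

\bibitem{Crabb} M. C. Crabb, \emph{The Fuller index and $\mathbb T$-equivariant
stable homotopy theory}, Ast\'erisque 191 (1990), 71--86.

\bibitem{Dold} A. Dold, \emph{Fixed point indices of iterated maps}, Invent.
Math. 74 (1983), 419--435.

\bibitem{Fenske} C. C. Fenske, \emph{A direct topological definition of the
Fuller index for local semiflows}, Topol. Methods Nonlinear Anal. 21 (2003),
195--209.

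\bibitem{Fuller} F. B. Fuller, \emph{An index of fixed point type for periodic
orbits}, Amer. J. Math. 89 (1967), 133--148.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology},
Prentice-Hall, 1974.

\bibitem{IMV} J. Ize, I. Massab\`o and A. Vignoli, \emph{Degree theory for
equivariant maps. I}, Trans. Amer. Math. Soc. 315 (1989), 433--510.

\bibitem{Kuperberg} K. Kuperberg, \emph{A smooth counterexample to the Seifert
conjecture}, Ann. of Math. 140 (1994), 723--732.

\bibitem{Sav} Y. Savelyev, \emph{Extended Fuller index, sky catastrophes and the
Seifert conjecture}, arXiv:1703.07801.

\bibitem{Sav2} Y. Savelyev, \emph{Geodesic string counting invariants and
arithmetic of multiplicities}, arXiv:2608.02857.

\bibitem{Schweitzer} P. A. Schweitzer, \emph{Counterexamples to the Seifert
conjecture and opening closed leaves of foliations}, Ann. of Math. 100 (1974),
386--400.

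\bibitem{Seifert} H. Seifert, \emph{Closed integral curves in 3-space and
isotopic two-dimensional deformations}, Proc. Amer. Math. Soc. 1 (1950),
287--302.
\end{thebibliography}
\end{document}
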